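\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\tikzset{webs/.style={line width=.9pt},
  over/.style={line width=.9pt,preaction={draw=white,line width=4pt}}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\PS}{\mathcal{P}}

\begin{document}

\title{Exponential Growth of Colored Torus Knot Homology via Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
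We give a short proof of a theorem of Conners, conjectured by
Gorsky--Gukov--Sto\v{s}i\'c: at $Q=1$, the Poincar\'e polynomial of the reduced
$k$-colored HOMFLY homology of a positive torus knot is the $k$-th power of the
uncolored one. The proof is one induction, which shows that the unreduced homology
is a free module and computes its rank. It uses no projectors, no $y$-ification, and
no comparison between colored theories. We also show that the splitting of unreduced
homology used in the original proof holds for positive torus knots, but not for all
knots.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and Statement of Results}

The HOMFLY homology of Khovanov and Rozansky \cite{KhR08, Kh07} is a triply-graded
link invariant. It was extended in \cite{MSV11, WW17} to links colored by exterior
powers. For a knot $\K$ with color $k$, the result $HHH(\K_k)$ is a module over the
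ring $\Lambda$ of symmetric polynomials in $k$ variables. Wedrich \cite{Wed19} defined
a finite-dimensional reduced version $\overline{HHH}(\K_k)$ and showed that its total
dimension grows at least exponentially in $k$.

Write $\PS_k(\K)$ for the graded dimension of $\overline{HHH}(\K_k)$ in the variables
$A=aq^{-2}$, $Q=q^2$, $T=t^2q^{-2}$, where $a,q,t$ record the Hochschild, quantum, and
homological degrees. The following exact growth law was conjectured by
Gorsky--Gukov--Sto\v{s}i\'c \cite{GGS18} and is the main theorem of Conners
\cite{Con25}.

\begin{thm}\label{thm:growth}
Let $m,n\geq1$ be coprime and let $k\geq1$. The positive torus knot $T(m,n)$ satisfies
\[
\PS_k(T(m,n))\big|_{Q=1}=\Big(\PS_1(T(m,n))\big|_{Q=1}\Big)^k .
\]
\end{thm}

We prove it together with a statement about the module structure.

\begin{thm}\label{thm:free}
For $\K=T(m,n)$ as above, $HHH(\K_k)$ is a free $\Lambda$-module, and there is an
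isomorphism of triply-graded vector spaces
\begin{equation}\label{eq:split}
HHH(\K_k)\cong HHH(\bigcirc_k)\otimes\overline{HHH}(\K_k).
\end{equation}
\end{thm}

The splitting \eqref{eq:split} is asserted for all colored links in
\cite[Theorem 1.1]{Con25}, and the proof of Theorem \ref{thm:growth} given there
depends on it. We show that it cannot hold in that generality. It would force exact
exponential growth for every knot, which published computations for $9_{42}$ rule out.
Theorem \ref{thm:free} supplies the case needed for the torus knot formulas of
\cite{Con25} and their use in \cite{Xu26}. We do not revisit the construction of reduced
homology for links or the color-shifting computations in \cite{Con25}.

\subsection{Method of Proof}

The original proof has four stages. It computes a $y$-ified, projector-colored homology
\cite{Con23}, transfers the answer to $HHH$ by a comparison theorem \cite{Con24}, passes
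to $\overline{HHH}$ by \eqref{eq:split}, and analyzes a recursion which carries
permutations and has poles at $Q=1$. We use none of these results.

Instead we study diagrams made of $1$-colored strands and a single $l$-colored edge.
In the closure, the $1$-colored strands form $l$ arcs, and each arc gives a variable
acting on homology. We show by induction that \emph{the homology is even and is free
over these $l$ variables}. The inductive step cuts an arc in two and takes the cone of
the difference of the two new variables. By freeness, this cone just sets the two
variables equal, so its homology is again even and free. Freeness also gives the passage
to reduced homology, and it turns the specialization $Q=1$ into a rank, so that we
never have to follow the quantum grading through the recursion.

This choice of inductive hypothesis is the new ingredient. The moves in the recursion
are those of Hogancamp--Mellit \cite{HM19}, which build on \cite{EH19, Mel22} and were
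adapted to column projectors in \cite{Con23}. Indexing them by sets of integers is an
idea of Gorsky--Mazin--Vazirani \cite{GMV20}. The observation that the recursion at
$Q=1$ factors over the components of a cable is due to Conners \cite{Con25}. In our
indexing, these components are the residue classes modulo $k$.

\subsection{Organization}

Section \ref{sec:background} lists the standard facts that we quote. Section
\ref{sec:homology} proves four lemmas that are not specific to torus knots, and Section
\ref{sec:torus} proves both theorems. Section \ref{sec:other} concerns the failure of
\eqref{eq:split} in general and is not used elsewhere.

\subsection{Conventions}

We work over a field $\kk$ of characteristic zero, as in \cite{WW17, Wed19}. As in
\cite{Con25}, knot invariants are considered up to an overall grading shift. We write
grading shifts multiplicatively. All maps are homogeneous for the quantum grading, but
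we omit its shifts except in Lemma \ref{lem:reduce}. The \emph{rank} of a module is its
rank in each $(a,t)$-degree, recorded as a Laurent polynomial in $a$ and $t$.

\section{Background}\label{sec:background}

\subsection{Webs and Rickard Complexes}

For a sequence of colors $\cc=(c_1,\dots,c_d)$, let $\X_i$ be an alphabet of size $c_i$.
Let $R$ be the polynomial ring in all these variables, and let $R^\cc\subset R$ consist of
the polynomials symmetric in each $\X_i$. An upward-oriented web determines a bimodule
over the rings of its top and bottom colors: splits give induction bimodules and merges
give restriction bimodules. Web bimodules are free on either side, and a fully symmetric
polynomial acts in the same way from both sides. Primed variables act at the bottom.

A \emph{diagram} is an upward-oriented web in which crossings are allowed. We identify it
with the complex of bimodules obtained by replacing each crossing with its Rickard complex
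\cite[\S2]{HRW21}. We write $X\star Y$ for $X$ stacked on top of $Y$, $X\boxtimes Y$ for
$X$ placed to the left of $Y$, and $\one$ for an identity diagram. Edges of color $1$ are
\emph{thin}, $\one_1$ is one thin strand, and $\sigma_i$ is the positive crossing of thin
strands $i$ and $i+1$. In a positive crossing, the strand moving to the right is in front.
Set
\[
B_l:=\kk[x_1,\dots,x_l]\otimes_{\kk[x_1,\dots,x_l]^{\mathfrak{S}_l}}\kk[x'_1,\dots,x'_l].
\]
This is the web in which $l$ thin \emph{lower legs} merge into one edge, which then splits
into $l$ thin \emph{upper legs}. The web $B_0$ is empty.

We need the explicit Rickard complex only for a positive crossing of colors $1$ and $l$,
in either order. It is the quotient map $W_0\to tW_1$. Here $W_0$ merges the two strands
and splits them again, while $W_1$ passes an edge of color $l-1$ from the $l$-colored
strand to the thin one. For $l=1$ this is the multiplication map $B_2\to t\one$.

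We use the following standard facts; see \cite[\S2]{HRW21} for the first two and
\cite{Ras15} for the third. None involves a shift in $t$.

\begin{itemize}
\item[(F1)] Braid relations, and sliding a vertex over or under an edge, preserve the
homotopy type of a diagram.
\item[(F2)] $B_l\star\beta\simeq B_l\simeq\beta\star B_l$ for every braid $\beta$ on $l$
thin strands.
\item[(F3)] At a crossing of two thin strands, the variables at the two ends of either
strand act homotopically.
\end{itemize}

Suppose that a diagram is a superposition of \emph{layers}, each lying entirely in front of
the next. By (F1), we may move each layer independently by planar isotopy, keeping it
upward-oriented and fixing its endpoints. In particular, we may shrink the vertices and
crossings of one layer into a small box that misses the other layers, and then apply a
homotopy equivalence inside the box.

\subsection{Hochschild Homology}

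Our Koszul complexes are built from the two-term complexes $W\xrightarrow{u}aW$. For an
$R^\cc$-bimodule $W$, let $HH(W)$ be the homology of its Koszul complex on the differences
of elementary symmetric polynomials
\begin{equation}\label{eq:diffs}
e_j(\X_i)-e_j(\X'_i),\qquad 1\leq i\leq d,\quad 1\leq j\leq c_i .
\end{equation}
For a diagram $D$ with equal top and bottom colors, let $H(D)$ be the homology of the
complex obtained by applying $HH$ to each term of $D$. Termwise split short exact
sequences of complexes give long exact sequences in $H$. We quote two more facts.

\begin{itemize}
\item[(F4)] $HH(V\star W)\cong HH(W\star V)$, naturally in the web bimodules $V$ and $W$.
\item[(F5)] If all boundary edges of a web $W$ are thin, then $HH(W)$ is a free $R$-module.
\end{itemize}

The first is the trace property of Hochschild homology. For the second, $W$ is an ordinary
Soergel bimodule \cite{Wil11}, and these have free Hochschild homology in type A by
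\cite[Proposition 4.6]{Ras15}; see also \cite{WW08}.

\section{Colored HOMFLY Homology}\label{sec:homology}

\subsection{Reduced and Unreduced Homology}

Let $\K$ be a knot presented as the closure of a braid $\beta$, and let $\beta_k$ be $\beta$
with every strand colored $k$. Mark the bottom endpoint in some position $p$, and let
$\Lambda$ act through $\X'_p$. Define $\overline{HH}$ like $HH$, but with the $k$ elements of
\eqref{eq:diffs} having $i=p$ replaced by $e_1(\X'_p),\dots,e_k(\X'_p)$.

\begin{defn}
The unreduced homology is $HHH(\K_k):=H(\beta_k)$. The reduced homology
$\overline{HHH}(\K_k)$ is the homology of the complex obtained by applying $\overline{HH}$ to
each term of $\beta_k$.
\end{defn}

This is the definition in \cite{Con25}, with the derived quotient at the marked point written
as a Koszul complex. For knots it is Wedrich's invariant \cite{Wed19}, so it does not depend
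on $\beta$ or $p$.

\begin{lem}\label{lem:reduce}
If $HHH(\K_k)$ is free over $\Lambda$, then up to an overall shift
\[
\prod_{j=1}^k(1+aq^{-2j})\,\overline{HHH}(\K_k)\cong HHH(\K_k)\otimes_\Lambda\kk .
\]
\end{lem}

\begin{proof}
Let $W$ be a term of $\beta_k$. Form its Koszul complex on all of \eqref{eq:diffs} together
with $e_1(\X'_p),\dots,e_k(\X'_p)$. We compute the homology in two ways, both natural in $W$.

The first follows \cite{Wed19, Con25}. Put $E_i(u)=\sum_je_j(\X_i)u^j$. The relation
$\prod_iE_i(u)=\prod_iE'_i(u)$ holds on every web. Modulo this relation, the elements
\eqref{eq:diffs} with $i=p$ lie in the ideal generated by those with $i\neq p$. A change of
Koszul generators therefore replaces them by zero, and the homology is
$\prod_j(1+aq^{-2j})\,\overline{HH}(W)$.

For the second, (F4) gives
\[
R\otimes_{R^\cc}HH(W)\cong HH(R\otimes_{R^\cc}W\otimes_{R^\cc}R),
\]
which is free over $R$ by (F5), and hence over $\Lambda$. Its direct summand $HH(W)$ is thus
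projective over $\Lambda$. So the homology in question is also a fixed shift of
$HH(W)\otimes_\Lambda\kk$.

Finally, $HH(\beta_k)$ is a bounded complex of projective $\Lambda$-modules with free homology.
It therefore splits, and taking its homology commutes with $-\otimes_\Lambda\kk$.
\end{proof}

The next lemma is the familiar device of unzipping a colored strand; compare
\cite{MSV11, WW17, Con24}.

\begin{lem}\label{lem:cable}
Let $D$ be the blackboard $k$-cable of $\beta$, with thin strands and with one copy of $B_k$
inserted at the marked point. Let $z_1,\dots,z_k$ act on the upper legs of $B_k$. Then
\[
H(D)\cong HHH(\K_k)\otimes_\Lambda\kk[z_1,\dots,z_k]
\]
as $\kk[z_1,\dots,z_k]$-modules.
\end{lem}

\begin{proof}
At the marked point of $\beta_k$, split the strand into $k$ thin edges and merge them again.
This tensors the complex with the free $\Lambda$-module $\kk[z_1,\dots,z_k]$, so the new
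diagram has the homology on the right. Now move the merge forward along the knot, using (F1)
at each crossing and (F4) to pass from the top of the diagram to the bottom. After one circuit
it lies just below the split, and the diagram is $D$. The split has not moved, so each step
commutes with the $z_i$.
\end{proof}

\subsection{Local Relations}

We first close up one strand. Both parts of the following lemma are well known, and part (1)
is the Markov move.

\begin{lem}\label{lem:close}
Let $X,Y$ be diagrams with $d$ thin endpoints at both top and bottom. There are
$\kk[x_1,\dots,x_d]$-linear isomorphisms
\begin{enumerate}
\item $H\big((X\boxtimes\one_1)\star\sigma_d\star(Y\boxtimes\one_1)\big)\cong t\,H(X\star Y)$;
\item $H\big((X\boxtimes\one_1)\star(\one\boxtimes B_l)\star(Y\boxtimes\one_1)\big)
\cong(1+a)\,H\big(X\star(\one\boxtimes B_{l-1})\star Y\big)[z]$ for $l\geq1$, where $x_{d+1}$
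acts as $z$.
\end{enumerate}
Part (1) also holds with the extra strand on the left.
\end{lem}

\begin{proof}
The terms of $X$ and $Y$ are free on either side, so we may replace the terms of the middle
factor by Koszul resolutions, with generators in degree $a^{-1}$. Then $x_{d+1}-x'_{d+1}$ acts
injectively. Its contribution to $HH$ is to set $x_{d+1}=x'_{d+1}=z$ and to shift by $a$. Below,
we number the strands meeting $B_l$ or the crossing starting from $1$.

(2) The bimodule $B_l$ is resolved by the Koszul complex on the coefficients of $u,\dots,u^l$ in
$\prod_i(1+ux_i)-\prod_i(1+ux'_i)$. Setting $x_l=x'_l=z$ turns this polynomial into
$(1+uz)(\delta_1u+\dots+\delta_{l-1}u^{l-1})$, where the $\delta_j$ are the corresponding
coefficients for $B_{l-1}$. A triangular change of generators gives the sequence
$\delta_1,\dots,\delta_{l-1},0$. We obtain $a(1+a^{-1})B_{l-1}[z]$.

(1) Put $s=x_1+x_2-x'_1-x'_2$. Resolve $B_2$ using the pair $s,\ (x_2-x'_1)(x_2-x'_2)$, and
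resolve $\one$ using the pair $s,\ x_2-x'_2$. The map $B_2\to\one$ lifts to
$\theta_1\mapsto\theta_1$, $\theta_2\mapsto(x_2-x'_1)\theta_2$ on Koszul generators. After we set
$x_2=x'_2=z$, both pairs become $x_1-x'_1,\ 0$. The crossing thus becomes the direct sum of
\[
a\,\one_1[z]\xrightarrow{\ 1\ }at\,\one_1[z]
\qquad\text{and}\qquad
\one_1[z]\xrightarrow{\ z-x_1\ }t\,\one_1[z].
\]
As a complex of $\kk[x_1]$-bimodules, this is homotopy equivalent to $t\one_1$. Reversing the order
of the variables gives the version on the left.
\end{proof}

Next, let one thin strand encircle $B_l$:
\[
J_l:=\sigma_1\cdots\sigma_l\star(B_l\boxtimes\one_1)\star\sigma_l\cdots\sigma_1,
\qquad\qquad J_2=\
\begin{tikzpicture}[scale=.45,baseline=.8cm]
\draw[webs] (3,2) to[out=90,in=270] (0,4);
\draw[over] (1,2.6)--(1,4);
\draw[over] (2,2.6)--(2,4);
\draw[webs] (1,2.6)--(1.5,2.3)--(2,2.6);
\draw[line width=2.2pt] (1.5,1.7)--(1.5,2.3);
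\draw[webs] (1,0)--(1,1.4)--(1.5,1.7)--(2,1.4)--(2,0);
\draw[over] (0,0) to[out=90,in=270] (3,2);
\end{tikzpicture}\ .
\]
The following is a form of the skein relation of \cite{HRW21} for the colors $(1,l)$. In this case
it has a short direct proof.

\begin{lem}\label{lem:skein}
For $l\geq1$,
\[
J_l\simeq\Big(B_{l+1}\xrightarrow{\ x_1-x'_1\ }tB_{l+1}\longrightarrow t^2(\one_1\boxtimes B_l)\Big).
\]
\end{lem}

\begin{proof}
By (F1), $J_l$ is equivalent to the positive full twist on strands colored $(1,l)$, with the
$l$-colored strand split into thin legs at both ends. Let $W$ be the web from $(1,l)$ to $(1,l)$
that merges the two strands and splits them again. It suffices to show that the full twist is
equivalent to
\begin{equation}\label{eq:twist}
W\xrightarrow{\ x-x'\ }tW\longrightarrow t^2\one,
\end{equation}
where $x$ and $x'$ are the thin variables at the top and bottom.

Let $\Gamma$ be the ring of symmetric polynomials in all $l+1$ variables, and let $f\in\Gamma[u]$
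be the monic polynomial with these variables as roots. Both $R^{(1,l)}$ and $R^{(l,1)}$ equal
$\Gamma[u]/(f(u))$, with $u$ the thin variable. Hence $W=\Gamma[x,x']/(f(x),f(x'))$ and
$\one=W/(x-x')$. Let $y$ be the thin variable between the two crossings, and define polynomials
\[
g=\frac{f(y)-f(x)}{y-x},\qquad g'=\frac{f(y)-f(x')}{y-x'},\qquad h=\frac{g-g'}{x-x'} .
\]
They are monic in $y$, of degrees $l$, $l$, and $l-1$. In the web $W_1$ of the upper crossing, $y$
is one of the $l$ roots of $f$ other than $x$, so $W_1=W_0/(g)$. Likewise $W_1=W_0/(g')$ for the
lower crossing. The full twist is therefore
\[
W[y]/(f(y))\longrightarrow t\,\big(W[y]/(g)\oplus W[y]/(g')\big)\longrightarrow t^2\,W[y]/(g,g'),
\]
with differentials $v\mapsto(v,v)$ and $(v,w)\mapsto w-v$.

The first module has $W$-basis $1,\dots,y^{l-2},h,g$, and each middle summand has $W$-basis
$1,\dots,y^{l-2},h$. In $W[y]/(g)$ we have $(y-x')g'=f(y)=0$, so the ideal generated by $g'$ is just
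$Wg'=W(x-x')h$. Thus the last module is the direct sum of $\one\cdot h$ and the free $W$-module on
$1,\dots,y^{l-2}$. The spans of $1,\dots,y^{l-2}$ in the four modules form a contractible direct
summand. Its complement is
\[
Wh\oplus Wg\longrightarrow t(Wh\oplus Wh)\longrightarrow t^2\,\one\cdot h,
\qquad h\mapsto(h,h),\quad g\mapsto(0,(x-x')h).
\]
Canceling the first two copies of $Wh$ leaves \eqref{eq:twist}.
\end{proof}

\section{Torus Knots}\label{sec:torus}

\subsection{Layered Diagrams}

Fix integers $M,N\geq1$. Make any finite set $S\subset\Z$ into a directed graph by drawing the
arrows $i\to i+N$ and $i\to i-M$ whenever both ends lie in $S$.

\begin{defn}
The set $S$ is \emph{admissible} if
\begin{enumerate}
\item any two elements of $S$ differ by less than $M+N$;
\item for $i\in S$, each of $i+M$ and $i+N$ either lies in $S$ or exceeds $\max S$;
\item the graph has no directed cycle.
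\end{enumerate}
\end{defn}

By (1), each vertex has at most one incoming and at most one outgoing arrow. By (3), $S$ is then
a disjoint union of directed paths, each running from a \emph{source} to a \emph{sink}. A path may
be a single vertex. Let $l=l(S)$ be the number of paths, so that there are $|S|-l$ arrows.

\begin{defn}
For admissible $S$, the diagram $D(S)$ has thin endpoints at the positions $S$ on the top and
bottom, and consists of three planar layers.
\begin{itemize}
\item The \emph{front} layer has a strand from $i$ up to $i+N$ for each arrow $i\to i+N$.
\item The \emph{middle} layer is $B_l$, with lower legs starting at the sinks and upper legs ending
at the sources.
\item The \emph{back} layer has a strand from $i$ up to $i-M$ for each arrow $i\to i-M$.
\end{itemize}
We set $\HS(S):=t^{\,l-|S|}H(D(S))$.
\end{defn}

\begin{ex}
For $(M,N)=(4,6)$ and $S=\{1,\dots,8\}$, the paths are $5\to1\to7\to3$ and $6\to2\to8\to4$. The
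diagram $D(S)$ is a $2$-cable of the trefoil with $B_2$ inserted:
\begin{center}
\begin{tikzpicture}[xscale=.9,yscale=1.1]
\foreach \i in {5,...,8} \draw[webs,gray] (\i,0)--(\i-4,3);
\draw[over,blue] (3.5,.35)--(5.5,2.65);
\draw[blue,line width=2.2pt] (3.5,.35)--(5.5,2.65);
\draw[webs,blue] (3,0)--(3.5,.35)--(4,0);
\draw[webs,blue] (5,3)--(5.5,2.65)--(6,3);
\draw[over] (1,0)--(7,3);
\draw[over] (2,0)--(8,3);
\foreach \i in {1,...,8} {\node[below] at (\i,0) {\small$\i$}; \node[above] at (\i,3) {\small$\i$};}
\end{tikzpicture}
\end{center}
\end{ex}

Each position $i\in S$ gives a variable $x_i$ acting on $\HS(S)$, and its top and bottom actions
agree. After we shrink the thick edge, all crossings are thin. So (F3) shows that $x_i$ and $x_j$ act
equally whenever $i\to j$, and that the variable on a leg of $B_l$ acts as the variable at its
endpoint. Thus $\HS(S)$ is a module over
\[
P(S):=\kk[x_i\mid i\in S]\big/(x_i-x_j\mid i\to j),
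\]
a polynomial ring with one variable for each path.

\subsection{The Recursion}

Let $S$ be admissible and nonempty, and put $r=\max S$. The only possible arrows at $r$ are
$r-N\to r\to r-M$. Set $S^-:=S\setminus\{r\}$. If both arrows are present, also set
\[
S^+:=S^-\cup\{r-M-N\}.
\]
The graph of $S^+$ is that of $S$, with the path through $r$ rerouted as $r-N\to r-M-N\to r-M$. Both
$S^-$ and $S^+$ are admissible.

The set $S^-$ is smaller than $S$. The set $S^+$ has the same size and the same sinks as $S$, but a
smaller maximum. We may therefore induct first on $|S|$ and then on the distance from $\max S$ to the
largest sink. In particular, the following rules and $\rho(\emptyset)=1$ define a polynomial $\rho(S)$
in $a$ and $t^2$:
\begin{equation}\label{eq:rec}
\rho(S)=
\begin{cases}
(1+a)\,\rho(S^-)&\text{if no arrow meets }r,\\
\rho(S^-)&\text{if one arrow meets }r,\\
\rho(S^-)+t^2\rho(S^+)&\text{if two arrows meet }r.
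\end{cases}
\end{equation}

\begin{prop}\label{prop:moves}
The following hold, with all maps linear over $\kk[x_i\mid i\in S^-]$.
\begin{enumerate}
\item If no arrow meets $r$, then $\HS(S)\cong(1+a)\HS(S^-)[x_r]$, also linearly in $x_r$.
\item If one arrow meets $r$, then $\HS(S)\cong\HS(S^-)$.
\item If two arrows meet $r$ and $\delta:=x_{r-M}-x_{r-N}$ acts injectively on $\HS(S^-)$, then there
is a long exact sequence, with connecting map of $t$-degree one,
\[
\cdots\to t^2\HS(S^+)\to\HS(S)\to\HS(S^-)/\delta\HS(S^-)\to\cdots .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $r$ is both a source and a sink, so it carries the rightmost lower and upper legs of $B_l$.
Slide $B_l$ to the right of the other layers and apply Lemma \ref{lem:close}(2). This deletes the two
legs and leaves $D(S^-)$.

In the other cases, let $\alpha$ be the thin edge ending at $r$ on the top, and let $\omega$ be the thin
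edge starting at $r$ on the bottom. Then $\alpha$ is the rightmost front strand or the rightmost upper
leg, and $\omega$ is the rightmost back strand or the rightmost lower leg. They are not both legs, so
$\alpha$ lies in front of $\omega$. Move the layers so that $\alpha$ and $\omega$ cross once to the right
of everything else, at a height where all edges are thin. This crossing is positive. Lemma
\ref{lem:close}(1) removes it along with position $r$, and gives
\[
H(D(S))\cong t\,H(D').
\]
In $D'$, the lower part of $\alpha$ and the upper part of $\omega$ have been joined into one edge $\gamma$.
The remaining front strands can cross $\gamma$ only from the front, and the remaining back strands only
from behind. So $D'$ has the same front and back layers as $D(S^-)$, and we may regard $\gamma$ as part of
its middle layer.

(2) Exactly one of $\alpha,\omega$ is a leg. The middle layer of $D'$ is then $B_l$ with a braid attached
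to its lower or upper legs, so $D'\simeq D(S^-)$ by (F2). Since $S^-$ has one arrow fewer than $S$, the
normalization absorbs the factor $t$.

(3) By condition (2) of admissibility, all sinks of $S$ exceed $r-N$ and all sources exceed $r-M$. Thus
$\gamma$ starts at $r-N$, to the left of the lower legs. It passes in front of them, returns behind the
upper legs, and ends to their left at $r-M$. The middle layer of $D'$ is therefore $J_l$.

Apply Lemma \ref{lem:skein} to this layer. Replacing the layer by $B_{l+1}$ gives $D(S^-)$. Let $G$ be the
diagram obtained by replacing it by $\one_1\boxtimes B_l$. Up to homotopy, $D'$ has a termwise split
subcomplex $t^2G$ with quotient $\big(D(S^-)\to tD(S^-)\big)$. By (F3), the map in this quotient induces
$\delta$ on $H(D(S^-))$. As $\delta$ is injective, we obtain a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to t^3H(G)\to H(D(S))\to t^2\,H(D(S^-))/\delta H(D(S^-))\to\cdots .
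\end{equation}

It remains to identify $G$. In $D(S^+)$, the leftmost back strand runs from $r-N$ to the leftmost position
$r-M-N$, and the leftmost front strand runs from that position to $r-M$. Draw both to the left of $B_l$,
crossing each other once to the left of everything else. This crossing is positive. Removing it by Lemma
\ref{lem:close}(1) leaves a strand from $r-N$ to $r-M$. That strand lies behind the other front strands, in
front of the other back strands, and to the left of $B_l$. The resulting diagram is $G$, so
$H(D(S^+))\cong tH(G)$.

Finally, $S^+$ has as many arrows as $S$, and $S^-$ has two fewer. Multiplying \eqref{eq:les} by
$t^{\,l-|S|}$ gives the stated sequence.
\end{proof}

\begin{thm}\label{thm:induction}
For every admissible $S$, the $P(S)$-module $\HS(S)$ is free of rank $\rho(S)$. In particular, it lies in
even $t$-degrees.
\end{thm}

\begin{proof}
We use the induction above, starting from $\HS(\emptyset)=\kk$. If no arrow meets $r$, then
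$P(S)=P(S^-)[x_r]$. If one arrow meets $r$, then $P(S)=P(S^-)$. These cases follow from Proposition
\ref{prop:moves}(1) and (2).

Suppose two arrows meet $r$. Since $S$ has no cycle, $r-M$ and $r-N$ lie on different paths of $S^-$. So
$\delta$ is the difference of two distinct variables of $P(S^-)$, and
\[
P(S^-)/(\delta)=P(S)=P(S^+)
\]
as quotients of $\kk[x_i\mid i\in S^-]$. By induction, $\delta$ acts injectively on $\HS(S^-)$, and its
cokernel is free over $P(S)$ of rank $\rho(S^-)$. Both outer terms in Proposition \ref{prop:moves}(3) lie
in even $t$-degrees, so the connecting map vanishes. Hence $\HS(S)$ is an extension of free
$P(S)$-modules of ranks $\rho(S^-)$ and $t^2\rho(S^+)$, and is free of rank $\rho(S)$.
\end{proof}

\subsection{Doubly-Graded Exponential Growth}

\begin{lem}\label{lem:product}
Suppose $k$ divides $M$ and $N$. If $S$ is admissible, then so is each $S_j:=S\cap(j+k\Z)$, and
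$\rho(S)=\prod_{j=1}^k\rho(S_j)$.
\end{lem}

\begin{proof}
Adding $M$ or $N$ preserves residues modulo $k$, so each $S_j$ is admissible and is a union of paths of
$S$. If $r=\max S$ lies in $S_j$, then the same case of \eqref{eq:rec} applies to $S$ and to $S_j$. Passing
to $S^\pm$ replaces $S_j$ by $(S_j)^\pm$ and leaves the other classes unchanged. The formula follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:growth} and \ref{thm:free}]
Take $(M,N)=(km,kn)$ and
\[
I_k:=\{1,\dots,k(m+n-1)\}.
\]
Conditions (1) and (2) of admissibility are clear. Since $m$ and $n$ are coprime, a cycle would have at
least $m+n$ vertices, all in one residue class modulo $k$. Each class in $I_k$ has only $m+n-1$ elements,
so $I_k$ is admissible.

The knot $T(m,n)$ is the closure of the positive braid in which $m$ parallel strands cross over $n$ parallel
strands \cite[\S1.1]{HM19}. Destabilize this braid at its rightmost position, as in the proof of Proposition
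\ref{prop:moves}. The result $\beta$ has front strands $i\to i+n$ for $i<m$, one middle strand $m\to n$, and
back strands $i\to i-m$ for $m<i<m+n$. Its $k$-cable, with $B_k$ inserted on the middle strand, is $D(I_k)$.

The $k$ upper legs of $B_k$ end at the $k$ sources, so $P(I_k)=\kk[z_1,\dots,z_k]$. By Lemma \ref{lem:cable}
and Theorem \ref{thm:induction}, the module $HHH(T(m,n)_k)\otimes_\Lambda\kk[z_1,\dots,z_k]$ is free over this
ring, of rank $t^{k(m+n-2)}\rho(I_k)$. Its $\Lambda$-module summand $HHH(T(m,n)_k)$ is therefore graded,
finitely generated, and projective. Hence it is free over $\Lambda$, of that same rank. Since
$HHH(\bigcirc_k)=\prod_{j=1}^k(1+aq^{-2j})\Lambda$, Lemma \ref{lem:reduce} gives \eqref{eq:split}. This proves
Theorem \ref{thm:free}.

At $Q=1$ we have $A=a$ and $T=t^2$, so Lemma \ref{lem:reduce} also gives, up to the overall shift,
\[
(1+A)^k\,\PS_k(T(m,n))\big|_{Q=1}=\rho(I_k).
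\]
Each residue class of $I_k$ is the image of $I_1$ under a map $i\mapsto j+k(i-1)$. This map carries the
recursion \eqref{eq:rec} for $(m,n)$ to the recursion for $(km,kn)$. Lemma \ref{lem:product} therefore gives
$\rho(I_k)=\rho(I_1)^k$. Dividing by $(1+A)^k$ proves Theorem \ref{thm:growth}.
\end{proof}

\begin{ex}
For the trefoil, $(m,n)=(2,3)$ and $I_1$ is the path $3\to1\to4\to2$. Then
\[
\rho(I_1)=\rho(\{1,2,3\})+T\rho(\{-1,1,2,3\})=(1+A)^2+T(1+A),
\]
so $\PS_k(T(2,3))|_{Q=1}=(1+A+T)^k$.
\end{ex}

\section{Other Knots}\label{sec:other}

We now explain why Theorem \ref{thm:free} does not extend to all knots. The argument is a localization, in the
spirit of the deformations in \cite{Wed19} and the link splitting of \cite{BS15}.

\begin{prop}\label{prop:converse}
If \eqref{eq:split} holds for a knot $\K$ and a color $k$, then
$\PS_k(\K)|_{Q=1}=(\PS_1(\K)|_{Q=1})^k$.
\end{prop}

\begin{proof}
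Let $D$ be as in Lemma \ref{lem:cable}. By (F3), $H(D)$ is finitely generated over $\kk[z_1,\dots,z_k]$, so
$HHH(\K_k)$ is finitely generated over $\Lambda$. Its generic rank $r_k$ is the value at $Q=1$ of its graded
dimension times $\prod_{j=1}^k(1-Q^j)$. Thus \eqref{eq:split} gives $r_k=(1+A)^k\PS_k(\K)|_{Q=1}$. Since
\eqref{eq:split} always holds in color $1$ \cite{Ras15}, it suffices to show that $r_k=r_1^k$.

Let $\mathbb{F}=\kk(z_1,\dots,z_k)$, so that $r_k$ is the dimension of $H(D)\otimes\mathbb{F}$. The localization
$\mathbb{F}\otimes B_k$ has one summand for each $w\in\mathfrak{S}_k$, on which the variables of the lower legs act
as $z'_i=z_{w(i)}$. Following the cable and using (F3), we have $z'_i=z_i$ on $H(D)$. So only $w=1$ contributes,
and we may replace $B_k$ by the identity.

Now consider a crossing between distinct components $i$ and $j$ of the cable. According to its sign, its complex is
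$B_2\to t\one$ or $t^{-1}\one\to B_2$. The resolution $\one$ joins the two components, so $z_i-z_j$ annihilates its
homology, which therefore vanishes over $\mathbb{F}$. Hence changing the crossing does not change
$H\otimes\mathbb{F}$. Such changes turn the cable into a conjugate of $\beta^{\boxtimes k}$, which has rank $r_1^k$.
\end{proof}

The last step rests on two published computations, which we quote and have not repeated. Recall that the
Morton--Franks--Williams (MFW) bound of a link is the difference between the highest and lowest powers of our
variable $a$ in its unreduced HOMFLY polynomial.
\begin{itemize}
\item The uncolored reduced homology of $9_{42}$ lies in three consecutive $a$-degrees \cite[\S7]{Ras15}.
\item A $2$-cable of $9_{42}$ has MFW bound at least $7$. This is how cabling shows that $9_{42}$ has braid index
$4$; see \cite{MS87} and \cite[\S4.2]{Sto02}.
\end{itemize}

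\begin{cor}
The splitting \eqref{eq:split} fails for $\K=9_{42}$ and $k=2$.
\end{cor}

\begin{proof}
Suppose it holds. By Proposition \ref{prop:converse}, $\overline{HHH}(\K_2)$ lies in five consecutive $a$-degrees.
Then $HHH(\K_2)$ lies in seven, and so does its Euler characteristic, the HOMFLY polynomial colored by the exterior
square. In the usual skein variables, the polynomial colored by the symmetric square is obtained from this one by
$q\mapsto-q^{-1}$, so it lies in the same seven degrees. The framed HOMFLY polynomial of any $2$-cable is a linear
combination of these two with coefficients depending only on $q$. Its MFW bound is thus at most $6$, a
contradiction.
\end{proof}

\begin{rem}
This agrees with the prediction of Gukov--Sto\v{s}i\'c \cite[Appendix B]{GS12} that the $2$-colored reduced homology
of $9_{42}$ has dimension $401$ rather than $9^2$. In the argument for \eqref{eq:split} in \cite{Con25}, isomorphisms
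are constructed for one web at a time, and they are not shown to commute with the differential of the Rickard
complex.
\end{rem}

\begin{thebibliography}{GMV20}

\bibitem[BS15]{BS15} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke
Math. J. 164 (2015).

\bibitem[Con23]{Con23} L.~Conners, \emph{Row-column mirror symmetry for colored torus knot homology},
arXiv:2303.16271.

\bibitem[Con24]{Con24} L.~Conners, \emph{Fray functors and equivalence of colored HOMFLYPT homologies}, preprint
(2024).

\bibitem[Con25]{Con25} L.~Conners, \emph{Doubly-graded exponential growth of colored torus knot homology},
arXiv:2512.20597.

\bibitem[EH19]{EH19} B.~Elias and M.~Hogancamp, \emph{On the computation of torus link homology}, Compos. Math. 155
(2019).

\bibitem[GGS18]{GGS18} E.~Gorsky, S.~Gukov, and M.~Sto\v{s}i\'c, \emph{Quadruply-graded colored homology of knots},
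Fund. Math. 243 (2018).

\bibitem[GMV20]{GMV20} E.~Gorsky, M.~Mazin, and M.~Vazirani, \emph{Recursions for rational $q,t$-Catalan numbers},
J. Combin. Theory Ser. A 173 (2020).

\bibitem[GS12]{GS12} S.~Gukov and M.~Sto\v{s}i\'c, \emph{Homological algebra of knots and BPS states}, Geom. Topol.
Monogr. 18 (2012).

\bibitem[HM19]{HM19} M.~Hogancamp and A.~Mellit, \emph{Torus link homology}, arXiv:1909.00418.

\bibitem[HRW21]{HRW21} M.~Hogancamp, D.~E.~V. Rose, and P.~Wedrich, \emph{A skein relation for singular Soergel
bimodules}, arXiv:2107.08117.

\bibitem[Kh07]{Kh07} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules},
Internat. J. Math. 18 (2007).

\bibitem[KR08]{KhR08} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. 12
(2008).

\bibitem[Mel22]{Mel22} A.~Mellit, \emph{Homology of torus knots}, Geom. Topol. 26 (2022).

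\bibitem[MS87]{MS87} H.~R. Morton and H.~B. Short, \emph{The $2$-variable polynomial of cable knots}, Math. Proc.
Cambridge Philos. Soc. 101 (1987).

\bibitem[MSV11]{MSV11} M.~Mackaay, M.~Sto\v{s}i\'c, and P.~Vaz, \emph{The $1,2$-coloured HOMFLY-PT link homology},
Trans. Amer. Math. Soc. 363 (2011).

\bibitem[Ras15]{Ras15} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015);
arXiv:math/0607544.

\bibitem[Sto02]{Sto02} A.~Stoimenow, \emph{On the crossing number of positive knots and braids and braid index criteria
of Jones and Morton--Williams--Franks}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[Wed19]{Wed19} P.~Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019).

\bibitem[Wil11]{Wil11} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011).

\bibitem[WW08]{WW08} B.~Webster and G.~Williamson, \emph{A geometric model for Hochschild homology of Soergel
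bimodules}, Geom. Topol. 12 (2008).

\bibitem[WW17]{WW17} B.~Webster and G.~Williamson, \emph{A geometric construction of colored HOMFLYPT homology}, Geom.
Topol. 21 (2017).

\bibitem[Xu26]{Xu26} Y.~Xu, \emph{Colored HOMFLY homology for positive two-strand torus knots}, arXiv:2611.35424.

\end{thebibliography}

\end{document}
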